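\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\Oh}{\widehat{\mathcal O}}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\PP}{\mathfrak P}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\gk}{G_K^{ab}}
\newcommand{\gl}{G_L^{ab}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the reconstruction of number fields from inertia groups and the Deligne-Ribet monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

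\begin{abstract}
We prove that a number field is determined by its maximal abelian Galois group together with the family of inertia subgroups. No Frobenius elements are needed. As a consequence the Deligne-Ribet monoid, and even its first-order theory, is a complete invariant of the field. In the first part these results are deduced from a characterization of field embeddings by homomorphisms of abelian Galois groups which act on inertia groups like the transfer. In the second part we prove the corresponding characterization for homomorphisms which act like the restriction, when the smaller field has a real place. An appendix shows that the reconstruction fails for global function fields.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}

\section*{Introduction}
\noindent
Our aim is to recover a number field $K$ from the ramification of its abelian extensions. This removes the Frobenius elements from the reconstruction theorems of Cornelissen, de Smit, Li, Marcolli and Smit \cite{CdSLMS,CLMS}.

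\medskip\noindent
Let $\gk=\Gal(K^{ab}/K)$. For every finite prime $\p$ of $K$, class field theory provides
\begin{itemize}
\item[(I)] the \textbf{inertia group} $T_\p\subset\gk$,
\item[(F)] the \textbf{Frobenius element} in $\gk/T_\p$.
\end{itemize}
Both are encoded in the \textbf{Deligne-Ribet monoid} $\DR_K$ of \cite{DR} together with its dense submonoid $I_K$ of non-zero integral ideals. This profinite monoid has unit group $\gk$. It governs finite $\Lambda$-rings over $\OO_K$ \cite{BdS}, and it is the space underlying the Bost-Connes system of $K$ \cite{Yal}.

\medskip\noindent
By the theorem of Neukirch and Uchida, $K$ is determined by its absolute Galois group (see \cite[Ch.~XII]{NSW}). Smaller non-abelian quotients suffice: the three-step solvable quotient by Sa\"idi and Tamagawa \cite{ST}, and the pro-$\ell$-by-cyclotomic quotient by Karshon and Shusterman \cite{KS}. Shimizu \cite{Shi} has a pro-$p$ version, conditional on the weak $p$-adic Schanuel conjecture. The group $\gk$ does not suffice \cite{AS}, and neither does the idele class group \cite{Pra}.

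The results closest to ours are those of \cite{CdSLMS,CLMS}. They show that a global field is determined by $\gk$ together with (I) \emph{and} (F), or equivalently by the pair $I_K\subset\DR_K$, or by the action of $I_K$ on $\DR_K$. The reconstruction of $K$ from the Bost-Connes algebra by Kubota and Takeishi \cite{KT} also passes through this action. To our knowledge it has remained open whether the monoid by itself, or the datum (I) by itself, determines a number field. Our first main result answers this.

\begin{theorem}\label{ThmA}
For number fields $K$ and $L$ the following are equivalent.
\begin{itemize}
\item[(i)] The fields $K$ and $L$ are isomorphic.
\item[(ii)] The abstract monoids $\DR_K$ and $\DR_L$ are isomorphic.
\item[(iii)] The monoids $\DR_K$ and $\DR_L$ are elementarily equivalent.
\item[(iv)] Some bijection $\DR_K\to\DR_L$ is equivariant with respect to an isomorphism of profinite groups $\gk\to\gl$.
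\item[(v)] Some isomorphism of profinite groups $\gk\to\gl$ carries the set of inertia groups of $K$ onto the set of inertia groups of $L$.
\end{itemize}
\end{theorem}

\noindent
The point is that the relations between the inertia groups are given by the global units. Thus (I) remembers the reductions of the units at all primes, each up to an automorphism of the residue group, and we compare the reductions at primes of the same residue characteristic (lemma \ref{local}). A global function field has only finitely many such relations, and there the theorem is false (proposition \ref{ff}), although the results of \cite{CdSLMS,CLMS} hold.

\medskip\noindent
Theorem \ref{ThmA} will follow from a statement about embeddings. The product of finitely many distinct inertia groups is direct (lemma \ref{chev}). We say that a continuous homomorphism $\psi:\gk\to\gl$ is of \textbf{transfer type} if there is a map $\phi$ from the primes of $L$ to the primes of $K$, with finite fibres, such that
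\begin{itemize}
\item[(T1)] $\psi(T_\p)\subset\prod_{\phi(\q)=\p}T_\q$ for every $\p$,
\item[(T2)] every component $T_{\phi(\q)}\to T_\q$ is injective.
\end{itemize}
The transfer of an extension $L/K$ is an example. Let $r_K$ be the unit rank of $K$. Let $K_0$ be the maximal totally real subfield of $K$ if $K$ is a CM field, and $K_0=K$ otherwise.

\begin{theorem}\label{ThmB}
A number field $K$ embeds into a number field $L$ if and only if there is a homomorphism $\psi:\gk\to\gl$ of transfer type. If $r_K\geq 2$, then $\psi$ canonically determines an embedding $\sigma:K_0\to L$, which extends to $K$. If $r_K\geq3$, then
\[
\phi(\q)\cap K_0=\sigma^{-1}(\q)
\]
for every prime $\q$ of $L$ whose completion is some $\Q_p$.
\end{theorem}

\noindent
The embedding $\sigma$ is characterized in proposition \ref{key}. The last assertion allows no exceptional primes, and its proof uses the $p$-adic six exponentials theorem.

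\medskip\noindent
The second part deals with the opposite variance, which is that of Uchida's conjecture on open homomorphisms of absolute Galois groups (a proof of the conjecture is announced in \cite{OAI}). We say that a continuous homomorphism $\alpha:\gl\to\gk$ is of \textbf{restriction type} if there is a surjection $\phi$ from the primes of $L$ to the primes of $K$ such that
\begin{itemize}
\item[(R1)] $\alpha(T_\q)$ is an open subgroup of $T_{\phi(\q)}$ for every $\q$,
\item[(R2)] $\alpha(T_\q)=T_{\phi(\q)}$ for all but finitely many $\q$.
\end{itemize}

\begin{theorem}\label{ThmC}
Suppose that $K$ has a real place. Then $K$ embeds into a number field $L$ if and only if there is a homomorphism $\gl\to\gk$ of restriction type.
\end{theorem}

\noindent
Here we use primes whose Frobenius is complex conjugation. At these primes the reductions of the units imitate Dirichlet's regulator. We have not been able to remove the hypothesis on $K$ in Theorem \ref{ThmC}.

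\medskip\noindent
The combination of Kummer theory with Chebotarev's theorem that we use is familiar from the support problem of Corrales-Rodrig\'a\~nez and Schoof \cite{CS}. There the two reductions are taken at the same prime, whereas here the matching of primes is unknown. Hoshi \cite{Hos} characterizes field homomorphisms by their behaviour on $K^\times$ and its reductions; we have only the profinite completion of the units at our disposal. Serre \cite[Ch.~III]{SerAb} used the six exponentials theorem in a similar way to prove local algebraicity of abelian representations.

\tableofcontents

\part{Isomorphisms and the transfer}
\noindent
We first locate the inertia groups inside the Deligne-Ribet monoid and collect what we need about units. Then we attach to a homomorphism of transfer type a linear map between unit groups, and show that it comes from a field embedding.

\subsection*{Notations and Conventions}
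Number fields are subfields of $\overline\Q\subset\mathbb C$, and $N$ is a finite Galois extension of $\Q$ containing $K$ and $L$. A prime is a finite prime, and $P_K$ is the set of primes of $K$. We write $\Oh_K=\prod_\p\OO_\p$ and denote the Artin map by $[\,\cdot\,]$. The unit group of $\OO_K$ is $U_K$, its totally positive part is $U_K^+$, and $\widehat U_K$, $\widehat U_K^+$ are the profinite completions. For a prime number $\ell$, which will be clear from the context, we put
\[
W_K=U_K\otimes\Q,\qquad V_K=U_K\otimes\Q_\ell .
\]
These spaces are written additively, and $V_K^*$ is the dual of $V_K$. A field embedding induces injections on them, denoted by the same letter. Imaginary quadratic fields count as CM fields. For class field theory and Chebotarev's theorem we refer to \cite{Neu}. We will often use that for $\p\mid p$
\begin{equation}\label{locunits}
\OO_\p^\times\cong(\text{finite cyclic group})\times\Z_p^{[K_\p:\Q_p]} .
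\end{equation}

\section{Inertia groups and the Deligne-Ribet monoid}
\noindent
For $S\subset P_K$ let $T_S\subset\gk$ be the image of $\prod_{\p\in S}\OO_\p^\times$ under the Artin map. For $S=\{\p\}$ this is $T_\p$. By class field theory $T_{P_K}$ has finite index in $\gk$, and the kernel of $\Oh_K^\times\to\gk$ is the closure of $U_K^+$.

Chevalley's theorem \cite{Che} states that for every finite $S$ and every $n\geq1$ there is a non-zero ideal $\mathfrak m$ prime to $S$ such that all units congruent to $1$ modulo $\mathfrak m$ lie in $U_K^n$.

\begin{lemma}\label{chev}
The kernel of $\Oh_K^\times\to\gk$ is naturally isomorphic to $\widehat U_K^+$. For finite $S$ the Artin map $\prod_{\p\in S}\OO_\p^\times\to T_S$ is an isomorphism.
\end{lemma}
\begin{proof}
By Chevalley's theorem the congruence subgroups of level prime to $S$ define the profinite topology of $U_K$. So $\widehat U_K\to\prod_{\p\notin S}\OO_\p^\times$ is injective. For empty $S$ this gives the first assertion. For general $S$ it shows that no non-trivial element of the kernel is supported on $S$.
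\end{proof}

\noindent
The monoid $\DR_K$ is defined in \cite{DR} as a projective limit of ray class monoids. We only use its description by Yalkinoglu \cite[Prop.~8.2]{Yal}, an isomorphism of topological monoids
\begin{equation}\label{dr}
\DR_K\cong(\Oh_K\times\gk)/\Oh_K^\times,\qquad s\cdot(\rho,g)=(\rho s,[s]^{-1}g).
\end{equation}
We denote classes by $[\rho,g]$ and identify $\gk$ with the group of invertible elements by $g\mapsto[1,g]$. For $S\subset P_K$ put $e_S=[\varepsilon_S,1]$, where $\varepsilon_S$ has component $0$ on $S$ and $1$ elsewhere. The following computation also appears in \cite{CLMS}.

\begin{lemma}\label{idem}
The idempotents of $\DR_K$ are the $e_S$. They are distinct and satisfy $e_Se_{S'}=e_{S\cup S'}$. The stabilizer of $[\rho,g]$ in $\gk$ is $T_S$, where $S=\{\p:\rho_\p=0\}$.
\end{lemma}
\begin{proof}
The set $S$ depends only on the class $[\rho,g]$. If this class is idempotent, then $\rho^2=\rho s$ and $g=[s]^{-1}$ for some $s\in\Oh_K^\times$. So $\rho=\varepsilon_Ss$ and $[\rho,g]=e_S$. The product formula is clear. An element $h$ fixes $[\rho,g]$ exactly if $h=[s]^{-1}$ for some $s$ with $\rho s=\rho$, that is, for some $s$ supported on $S$.
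\end{proof}

\section{Units}

\subsection{The field generated by the units}
\noindent
By Dirichlet's theorem $U_{K_0}$ has finite index in $U_K$, so $W_K=W_{K_0}$.

\begin{lemma}\label{unitfield}
1) Every subgroup of finite index in $U_{K_0}$ generates the field $K_0$.\\
2) Let $r_K\geq2$, and let $x,x'$ be embeddings of $K_0$ into the same field. Suppose that $x(u)^a=x'(u)^b$ for fixed non-zero integers $a,b$ and all $u$ in a subgroup of finite index in $U_{K_0}$. Then $x=x'$.
\end{lemma}
\begin{proof}
1) The generated field $F$ has the same unit rank as $K_0$, so each archimedean place of $F$ has only one extension to $K_0$. If $F\neq K_0$, this makes $K_0$ a totally complex quadratic extension of the totally real field $F$. But $K_0$ is not a CM field.

2) By 1) the embeddings have the same image. The automorphism $\tau=x^{-1}x'$ has finite order and acts on $W_{K_0}$ by the scalar $a/b$, which is therefore $\pm1$. If the scalar is $1$, then $\tau=1$ by 1). If it is $-1$, then $\tau$ has order two, again by 1), and its fixed field has unit rank zero. Then $K_0$ is quadratic over $\Q$ or over an imaginary quadratic field, contradicting $r_K\geq2$.
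\end{proof}

\noindent
In particular, if $r_K\geq2$, then two embeddings $K_0\to N$ which induce proportional maps $V_K\to V_N$ are equal. Indeed both maps are defined over $\Q$, so the factor is rational.

\subsection{Kummer theory}
\noindent
Let $\Lambda$ be a non-empty set of prime numbers. A $\Lambda$-number is a positive integer with all prime factors in $\Lambda$. Let $\mu_\Lambda$ be the group of roots of unity whose order is a $\Lambda$-number, and put $\Z_\Lambda=\prod_{\ell\in\Lambda}\Z_\ell$ and $\zeta_M=e^{2\pi i/M}$. For a number field $F$ and $\gamma\in\Gal(\overline\Q/F(\mu_\Lambda))$ define a homomorphism $\kappa(\gamma):U_F\to\Z_\Lambda$ by
\[
\gamma(u^{1/M})=\zeta_M^{\kappa(\gamma)(u)}u^{1/M}\qquad\text{for all $\Lambda$-numbers }M .
\]
It extends continuously to $\widehat U_F$. For $\ell\in\Lambda$ its $\ell$-component is an element $\kappa_\ell(\gamma)\in\Hom(U_F,\Z_\ell)\subset V_F^*$. The map $\kappa$ is a continuous homomorphism. The next two lemmas are standard.

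\begin{lemma}\label{kummer}
The image under $\kappa_\ell$ of a non-empty open subset of $\Gal(\overline\Q/F(\mu_\Lambda))$ is Zariski dense in $V_F^*$.
\end{lemma}
\begin{proof}
An open subset contains a coset of a subgroup of finite index. So it is enough to show that the image of $\kappa_\ell$, which is a $\Z_\ell$-module, spans $V_F^*$. Suppose that it annihilates $u\in U_F\otimes\Z_\ell$. For every $n$ the class of $u$ in $F^\times/F^{\times\ell^n}$ then becomes trivial over $F(\mu_\Lambda)$, so it comes from $H^1(\Delta,\mu_{\ell^n})$, where $\Delta=\Gal(F(\mu_\Lambda)/F)$. Choose an element of $\Delta$ acting on $\mu_{\ell^\infty}$ by a scalar $d\neq1$. As $\Delta$ is abelian, $d-1$ kills this cohomology group. Hence $(d-1)u$ is divisible by every $\ell^n$ in $U_F\otimes\Z_\ell$, and $u$ is torsion.
\end{proof}

\begin{lemma}\label{test}
Let $\gamma\in\Gal(\overline\Q/\Q(\mu_\Lambda))$, let $F$ be the fixed field of $\gamma$ in $N$, and let $M$ be a $\Lambda$-number. There are infinitely many odd primes $p\equiv1\bmod M$, unramified in $N$, for which we can find a prime $\PP\mid p$ of $N$ with Frobenius $\gamma|_N$ and a continuous surjective homomorphism $\chi:\Z_p^\times\to\Z/M$ such that
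\[
\chi(u_\PP)\equiv\kappa(\gamma)(u)\bmod M\qquad\text{for all }u\in\widehat U_F .
\]
Here $u_\PP$ is the image of $u$ in the completion $\Q_p$ of $F$ at $\PP$.
\end{lemma}
\begin{proof}
Apply Chebotarev's theorem to $\gamma$ in the Galois extension $N(\zeta_M,U_N^{1/M})$ of $\Q$. At an unramified prime with Frobenius $\gamma$ and residue characteristic $p\nmid 2M$ we have $p\equiv1\bmod M$ and $u^{(p-1)/M}\equiv\zeta_M^{\kappa(\gamma)(u)}$ for $u\in U_F$. Define $\chi$ by $a^{(p-1)/M}\equiv\zeta_M^{\chi(a)}$, and pass to $\widehat U_F$ by continuity.
\end{proof}

\section{Homomorphisms of transfer type}\label{sectransfer}
\noindent
Let $\psi:\gk\to\gl$ be of transfer type. By lemma \ref{chev} its components are continuous injections
\[
\psi_\q:\OO_{\phi(\q)}^\times\longrightarrow\OO_\q^\times .
\]
By \eqref{locunits} the primes $\q$ and $\phi(\q)$ lie over the same rational prime $p$, and
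\begin{equation}\label{degone}
L_\q=\Q_p\quad\Longrightarrow\quad K_{\phi(\q)}=\Q_p .
\end{equation}
Define a continuous homomorphism $\Psi:\Oh_K^\times\to\Oh_L^\times$ by $\Psi(s)_\q=\psi_\q(s_{\phi(\q)})$. The equality $[\Psi(s)]=\psi([s])$ holds if $s$ is supported at one prime, and hence for all $s$ by multiplicativity and continuity. Therefore $\Psi$ maps $\widehat U_K^+$ to $\widehat U_L^+$. Taking pro-$\ell$ parts and inverting $\ell$, we obtain for every $\ell$ a linear map
\[
A_\ell:V_K\longrightarrow V_L .
\]

\begin{lemma}\label{local}
Let $\gamma\in\Gal(\overline\Q/L(\mu_\Lambda))$, and let $F\supset L$ be the fixed field of $\gamma$ in $N$. There are an embedding $x:K\to F$ and an element $a\in\Z_\Lambda^\times$ such that
\begin{equation}\label{prop}
\kappa(\gamma)(\Psi u)=a\,\kappa(\gamma)(xu)\qquad\text{for all }u\in\widehat U_K^+ .
\end{equation}
\end{lemma}
\begin{proof}
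Fix a $\Lambda$-number $M$ and take $p,\PP,\chi$ as in lemma \ref{test}. Put $\q=\PP\cap L$ and $\p=\phi(\q)$. Then $L_\q=\Q_p$, so $K_\p=\Q_p$ by \eqref{degone}. Since $\p$ lies over $p$, we have $\p=x^{-1}(\PP)$ for an embedding $x:K\to N$. As $K_\p=\Q_p$, the decomposition group of $\PP$ fixes $x(K)$ pointwise, so $x(K)\subset F$.

The map $\psi_\q$ is an injective continuous endomorphism of $\Z_p^\times=\mu_{p-1}\times(1+p\Z_p)$. It preserves both factors and is an automorphism of the first. So $\chi\circ\psi_\q=a\chi$ with $a\in(\Z/M)^\times$. For $u\in\widehat U_K^+$ we obtain, modulo $M$,
\[
\kappa(\gamma)(\Psi u)\equiv\chi\big((\Psi u)_\q\big)=\chi\big(\psi_\q(u_\p)\big)=a\,\chi(u_\p)\equiv a\,\kappa(\gamma)(xu).
\]
Thus the pairs $(x,a)$ which satisfy \eqref{prop} modulo $M$ form a non-empty closed subset of the compact space $\Hom(K,F)\times\Z_\Lambda^\times$. These subsets decrease when $M$ is replaced by a multiple, so they have a common point.
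\end{proof}

\section{Proof of Theorems \ref{ThmB} and \ref{ThmA}}
\noindent
If $K\subset L$, the transfer $\gk\to\gl$ corresponds under the Artin maps to the inclusion of ideles. So it is of transfer type, with $\phi(\q)=\q\cap K$. Conversely, let $\psi$ be of transfer type and keep the notation of section \ref{sectransfer}. The first three steps prove Theorem \ref{ThmB}, and the fourth proves Theorem \ref{ThmA}.

\subsection{Step One}
\noindent
We begin by constructing $\sigma$.

\begin{proposition}\label{key}
Let $r_K\geq2$. There is a unique embedding $\sigma:K_0\to L$ such that for every $\ell$
\[
A_\ell=a_\ell\,\sigma\qquad\text{with }a_\ell\in\Z_\ell^\times .
\]
\end{proposition}
\begin{proof}
Let $\Lambda$ be the set of all primes and $\Gamma=\Gal(\overline\Q/N(\mu_\Lambda))$. For $x\in\Hom(K,N)$ let $\Gamma_x$ be the set of $\gamma\in\Gamma$ which satisfy \eqref{prop} for some $a\in\Z_\Lambda^\times$. It is closed, because $\Z_\Lambda^\times$ is compact. By lemma \ref{local} the finitely many $\Gamma_x$ cover $\Gamma$, so we can fix an $x$ for which $\Gamma_x$ has non-empty interior.

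Let $\ell$ be any prime and consider the two linear maps $V_N^*\to V_K^*$ given by
\[
f\longmapsto f\circ x,\qquad f\longmapsto f\circ A_\ell .
\]
For $f\in\kappa_\ell(\Gamma_x)$ their values differ by a factor in $\Z_\ell^\times$. Linear dependence is a Zariski closed condition, so by lemma \ref{kummer} their values are linearly dependent for all $f$. The first map is surjective and hence has rank $r_K\geq2$. By lemma \ref{linalg} the second is a constant multiple of the first. This means that $A_\ell=a_\ell x$ as maps $V_K\to V_N$. Choosing $f\in\kappa_\ell(\Gamma_x)$ with $f\circ x\neq0$, we see that $a_\ell\in\Z_\ell^\times$.

It follows that $x(W_K)\subset V_L\cap W_N=W_L$. So $x$ maps a subgroup of finite index in $U_{K_0}$ into $L$. By lemma \ref{unitfield} it restricts to an embedding $\sigma:K_0\to L$. Uniqueness follows from the observation after that lemma.
\end{proof}

\subsection{Step Two}
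\noindent
We show that $K$ embeds into $L$. If $r_K\leq1$, then $[K:\Q]\leq4$, and this follows from \eqref{degone} and lemma \ref{bauer}. If $r_K\geq2$ and $K=K_0$, we have the embedding $\sigma$. One case remains.

\begin{lemma}
If $K$ is a CM field with $r_K\geq2$, then $\sigma$ extends to an embedding $K\to L$.
\end{lemma}
\begin{proof}
The two extensions $K\to N$ of $\sigma$ have the same image $K'$. Let $g\in\Gal(N/L)$, with fixed field $F$. We have to show that $K'\subset F$.

Choose $\ell$ unramified in $N$ and put $\Lambda=\{\ell\}$. Then $N\cap\Q(\mu_\Lambda)=\Q$, so the elements of $\Gal(\overline\Q/F(\mu_\Lambda))$ which restrict to $g$ form a non-empty open set $\Omega$. For each embedding $\sigma'\neq\sigma$ of $K_0$ into $F$, consider the Zariski closed set of those $f\in V_F^*$ for which $f\circ\sigma$ and $f\circ\sigma'$ are linearly dependent. It is a proper subset. Otherwise $\sigma$ and $\sigma'$ would induce proportional maps by lemma \ref{linalg}, contradicting lemma \ref{unitfield}. By lemma \ref{kummer} there is a $\gamma\in\Omega$ such that $f=\kappa_\ell(\gamma)$ lies in none of these sets.

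Lemma \ref{local} gives an embedding $x:K\to F$ such that $f\circ x$ is proportional to $f\circ A_\ell=a_\ell\,f\circ\sigma$. By the choice of $f$, the restriction of $x$ to $K_0$ is $\sigma$. Hence $K'=x(K)\subset F$.
\end{proof}

\subsection{Step Three}
\noindent
To identify $\phi$ we need the $p$-adic six exponentials theorem \cite{SerExp}, in the following form. Let $y_1,y_2,y_3\in p^2\Z_p$ be linearly independent over $\Q$, and let $t\in\Q_p$ be such that all $ty_j$ lie in $p^2\Z_p$. If the six numbers $\exp(y_j)$, $\exp(ty_j)$ are algebraic, then $t\in\Q$.

\begin{lemma}
If $r_K\geq3$ and $L_\q=\Q_p$, then $\phi(\q)\cap K_0=\sigma^{-1}(\q)$.
\end{lemma}
\begin{proof}
Let $\iota:L\to\Q_p$ and $\iota':K\to\Q_p$ be the embeddings given by $\q$ and $\phi(\q)$, cf.\ \eqref{degone}. As $\psi_\q$ is an injective continuous endomorphism of $\Z_p^\times$, there is a $b\in\Q_p^\times$ with $\log\psi_\q(s)=b\log s$ for all $s$. The map $\log\circ\,\iota$ on $\widehat U_L$ factors through a linear form on $V_L$, where now $\ell=p$. So proposition \ref{key} gives
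\[
b\log\iota'(u)=\log(\Psi u)_\q=a_p\log\iota\sigma(u)\qquad\text{for all }u\in U_{K_0}^+ .
\]
Put $t=a_p/b$. Let $U'\subset U_{K_0}^+$ be the subgroup of finite index on which both $\iota'$ and $\iota\sigma$ take values in $1+p^2\Z_p$. Choose multiplicatively independent $u_1,u_2,u_3\in U'$ and put $y_j=\log\iota\sigma(u_j)$. The $y_j$ are linearly independent over $\Q$, and $\exp(y_j)=\iota\sigma(u_j)$ and $\exp(ty_j)=\iota'(u_j)$ are algebraic. Hence $t=m/n$ with non-zero integers $m,n$, and $\iota'(u)^n=\iota\sigma(u)^m$ on $U'$. By lemma \ref{unitfield} we have $\iota'|_{K_0}=\iota\sigma$.
\end{proof}

\noindent
This completes the proof of Theorem \ref{ThmB}.

\begin{remark}
The last assertion of Theorem \ref{ThmB} needs some hypothesis on the units if $K_0$ is replaced by $K$. For $K=\Q(\sqrt{-7})$ we have $\DR_K=\Oh_K/\{\pm1\}$. Interchanging the two factors above each prime in an arbitrary set of split primes defines an automorphism of this monoid.
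\end{remark}

\subsection{Step Four}
\noindent
We prove Theorem \ref{ThmA}. The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) and (i)$\Rightarrow$(iv) are clear.

\medskip\noindent
(v)$\Rightarrow$(i). By lemma \ref{chev} distinct primes have distinct inertia groups. So an isomorphism as in (v) and its inverse are both of transfer type. By Theorem \ref{ThmB} each of the two fields embeds into the other.

\medskip\noindent
(iv)$\Rightarrow$(v). By lemmas \ref{chev} and \ref{idem}, the inertia groups are exactly the minimal ones among the non-trivial stabilizers of points of $\DR_K$.

\medskip\noindent
(iii)$\Rightarrow$(v). We describe some objects by first-order formulas in the language of monoids. These formulas have no parameters and do not depend on $K$.

The group $G=\gk$ consists of the invertible elements. By lemma \ref{idem}, the $e_{\{\p\}}$ are the idempotents $e\neq1$ such that $1$ and $e$ are the only idempotents $e'$ with $ee'=e$. This defines $P_K$, and $T_\p$ is the stabilizer of $e_{\{\p\}}$. Let $p$ be a prime number. By \eqref{locunits} the $p$-torsion subgroup $T_\p[p]$ has order $1$ or $p$, and
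\[
\p\mid p\quad\Longleftrightarrow\quad[T_\p:T_\p^{\,p}]>|T_\p[p]| .
\]
For fixed $p$ this is a first-order condition. So for fixed $n\geq1$ the finite set $S(n)$ of primes dividing $n$ is definable. The same holds for $e_{P_K\setminus S(n)}$, the unique idempotent $e$ with $ee_{\{\p\}}=e$ exactly for $\p\notin S(n)$, and hence for its stabilizer $T_{P_K\setminus S(n)}$.

The group
\[
Q_K(n)=G/G^nT_{P_K\setminus S(n)}
\]
is finite, since $G/T_{P_K\setminus S(n)}$ is topologically finitely generated. Consider the finite structure formed by the group $Q_K(n)$, the set $S(n)$ with each prime labelled by its residue characteristic, and the images in $Q_K(n)$ of the $T_\p$ for $\p\in S(n)$. Its isomorphism type can be expressed by a first-order sentence about $\DR_K$. By (iii), the finite set $J_n$ of isomorphisms from this structure to its analogue for $L$ is non-empty.

If $n\mid n'$, then $Q_K(n)$ is the quotient of $Q_K(n')$ by the $n$-th powers and the images of the $T_\p$ with $\p\in S(n')\setminus S(n)$. So the $J_n$ form a projective system of non-empty finite sets, and their limit is non-empty. Every open subgroup of $G$ contains some $G^nT_{P_K\setminus S(n)}$, so $G=\varprojlim Q_K(n)$. An element of $\varprojlim J_n$ therefore gives an isomorphism $\gk\to\gl$ and a bijection $P_K\to P_L$. Inertia groups are closed, so the isomorphism matches them according to this bijection. This is (v). \qed

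\part{The restriction}
\noindent
If $K\subset L$, the restriction $\gl\to\gk$ corresponds under the Artin maps to the norm of ideles. The local norm maps $\OO_\q^\times$ onto an open subgroup of $\OO_{\q\cap K}^\times$, and onto the whole group if $\q$ is unramified. So the restriction satisfies (R1) and (R2).

For the converse we meet a new difficulty. Several primes of $L$ now contribute to one prime of $K$, each with an unknown coefficient. We choose the primes in such a way that the product formula forces these coefficients to be equal.

\subsection*{Notations and Conventions}
Let $c\in\Gal(N/\Q)$ be complex conjugation and $F=N\cap\mathbb R$. Put $X=\Hom(L,N)$ and $Y=\Hom(K,N)$. We regard the archimedean places $w$ of $L$ and $v$ of $K$ as the orbits of $c$ on $X$ and $Y$. For a set $Z$ of embeddings, $1_Z$ is its characteristic function and $n_Z$ is the map $u\mapsto\prod_{x\in Z}x(u)$ on units. Thus $n_w$ maps $U_L$ to $U_F$, and $n_v$ maps $U_K$ to $U_F$. Since units have norm $\pm1$, we have $\sum_wn_w=0$ on $W_L$ and $\sum_vn_v=0$ on $W_K$. We fix a prime $\ell$ unramified in $N$ and put $\Lambda=\{\ell\}$.

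\section{Regulators at finite primes}
\noindent
Let $\alpha:\gl\to\gk$ be of restriction type, with components $\alpha_\q:\OO_\q^\times\to\OO_{\phi(\q)}^\times$. By (R1) and \eqref{locunits}, the primes $\q$ and $\phi(\q)$ have the same residue characteristic and \eqref{degone} holds. In particular $\phi$ has finite fibres, and we can define $\Psi:\Oh_L^\times\to\Oh_K^\times$ by
\[
\Psi(s)_\p=\prod_{\phi(\q)=\p}\alpha_\q(s_\q).
\]
As in section \ref{sectransfer} we have $[\Psi(s)]=\alpha([s])$. So $\Psi$ maps $\widehat U_L^+$ to $\widehat U_K^+$ and induces a linear map $A:V_L\to V_K$.

\begin{proposition}\label{places}
Suppose that $K$ has a real place and $r_K\geq2$. There are a linear map $B:V_L\to V_K$ and a partition of $X$ into non-empty $c$-stable sets $X_v$, indexed by the archimedean places of $K$, such that
\[
n_v\circ B=n_{X_v}\quad\text{on }V_L\qquad\text{for all }v .
\]
\end{proposition}
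\begin{proof}
Let $\Omega$ be the set of $\gamma\in\Gal(\overline\Q/F(\mu_\Lambda))$ with $\gamma|_N=c$. It is open and closed, and it is non-empty because $N\cap\Q(\mu_\Lambda)=\Q$. Take $\gamma\in\Omega$ and a power $M$ of $\ell$. Choose $p,\PP,\chi$ as in lemma \ref{test}, avoiding the finitely many exceptions in (R2).

The Frobenius of $\PP$ is $c$. Hence the primes of $L$ and of $K$ above $p$ correspond to the archimedean places, and $\phi$ induces a surjection $\pi$ from the places $w$ to the places $v$. If $\q$ corresponds to $w$, put $\chi_\q=\chi\circ N_{L_\q/\Q_p}$. This map induces an isomorphism $\OO_\q^\times/\OO_\q^{\times M}\to\Z/M$, and on $\widehat U_L$ it agrees with $\kappa(\gamma)\circ n_w$ modulo $M$. The same holds for $K$. Since $\alpha_\q$ is surjective, $\chi_{\phi(\q)}\circ\alpha_\q=a_w\chi_\q$ with $a_w\in(\Z/M)^\times$. Therefore
\[
\kappa(\gamma)(n_v\Psi u)\equiv\sum_{\pi(w)=v}a_w\,\kappa(\gamma)(n_wu)\bmod M\qquad(u\in\widehat U_L^+).
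\]
By compactness, as in lemma \ref{local}, for each $\gamma\in\Omega$ there are a surjection $\pi$ and elements $a_w\in\Z_\ell^\times$ such that $f=\kappa_\ell(\gamma)$ satisfies
\begin{equation}\label{sum}
f\circ n_v\circ A=\sum_{\pi(w)=v}a_w\,f\circ n_w\qquad\text{for all }v .
\end{equation}
The set of $\gamma$ for which a given $\pi$ can be used is closed. So one $\pi$ works on a non-empty open subset of $\Omega$, and by lemma \ref{kummer} on a Zariski dense set of $f\in V_F^*$. We fix this $\pi$.

For $f\in V_F^*$ consider the map $R(f):u\mapsto(f(n_wu))_w$ from $V_L$ to the hyperplane $\sum_wz_w=0$. Its determinant, in rational bases, is a polynomial in $f$ with rational coefficients. At the real point $f=\log|\cdot|$ it is non-zero by Dirichlet's theorem. So we may shrink our dense set and assume that $R(f)$ is an isomorphism on it.

Summing \eqref{sum} over $v$ gives $\sum_wa_wz_w=0$ on the whole hyperplane. Hence the $a_w$ are all equal, although their common value may depend on $f$. The two linear maps
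\[
D(f)=(f\circ n_v\circ A)_v,\qquad D'(f)=\Big(\sum_{\pi(w)=v}f\circ n_w\Big)_v
\]
on $V_F^*$ thus differ by a non-zero factor at each point of the dense set. In particular their values are linearly dependent everywhere.

For $f$ in the dense set, $D'(f)$ maps $V_L$ onto the hyperplane $\sum_vz_v=0$, because $\pi$ is surjective. So $D(f)$ has rank $r_K$ as well, and $A$ is surjective. If $v$ is real, then $n_v$ is injective on $V_K$, so the map $f\mapsto f\circ n_v\circ A$ has rank $r_K$. Hence $D$ has rank at least two, and $D'=tD$ for a constant $t$ by lemma \ref{linalg}. Put $B=tA$ and let $X_v$ be the union of the $w$ with $\pi(w)=v$.
\end{proof}

\section{Proof of Theorem \ref{ThmC}}
\noindent
Let $\alpha$ be of restriction type. If $r_K\leq1$, then $K$ embeds into $L$ by \eqref{degone} and lemma \ref{bauer}. So assume $r_K\geq2$ and take $B$ and the $X_v$ from proposition \ref{places}. Each $X_v$ is a non-empty proper subset of $X$. We will construct a $\Gal(N/\Q)$-equivariant map $X\to Y$. This suffices, since the image of the inclusion $L\subset N$ is then an embedding of $K$ fixed by $\Gal(N/L)$.

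By taking $\log|\cdot|$ and applying Dirichlet's theorem we see that, for any function $a:X\to\Q$,
\begin{equation}\label{rel}
\sum_{x\in X}a(x)\,x=0\text{ on }V_L\quad\Longrightarrow\quad a(x)+a(cx)\text{ is independent of }x .
\end{equation}

\begin{lemma}
There is a $\Gal(N/\Q)$-equivariant family $(Z_y)_{y\in Y}$ of non-empty proper subsets of $X$ with $y\circ B=n_{Z_y}$.
\end{lemma}
\begin{proof}
Let $v=\{y_0\}$ be a real place and $Z=X_v$. Then $gy_0\circ B=n_{gZ}$ for every $g\in\Gal(N/\Q)$. Suppose that $gy_0=y_0$. Then \eqref{rel} applies to $a=1_{gZ}-1_Z$. As $a$ has sum zero, we get $a(x)+a(cx)=0$ for all $x$. Since $Z$ is $c$-stable, this reads $1_{gZ}(x)+1_{gZ}(cx)=2$ for $x\in Z$. Hence $gZ=Z$. So $Z_{gy_0}=gZ$ is well defined for all $g$.
\end{proof}

\noindent
Let $d$ be the common size of the $Z_y$. For every place $v$ the function $\sum_{y\in v}1_{Z_y}-1_{X_v}$ is $c$-invariant and satisfies the hypothesis of \eqref{rel}. So there are integers $k_v$ with
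\begin{equation}\label{kv}
\sum_{y\in v}1_{Z_y}=1_{X_v}+k_v .
\end{equation}
Evaluating outside and inside $X_v$ gives $0\leq k_v\leq|v|-1$. Thus $k_v=0$ for real $v$, and $k_v\in\{0,1\}$ for complex $v$.

If all $k_v$ vanish, then summing \eqref{kv} over $v$ shows that the $Z_y$ form a partition of $X$. Sending $x$ to the unique $y$ with $x\in Z_y$ gives the required map. It remains to prove the following.

\begin{lemma}
There is no complex place $v$ with $k_v=1$.
\end{lemma}
\begin{proof}
Suppose there is one. For every complex $v$ we have $2d=|X_v|+k_v|X|$. It follows that $2d>|X|$, and that $k_v=1$ for all complex $v$. The sets $X_v$ for real $v$ are disjoint and have size $d$, so $K$ has exactly one real place. Write $n=|Y|=2s+1$, where $s$ is the number of complex places.

Consider the graph on $Y$ whose edges are the complex places $\{y,cy\}$ and their translates under $\Gal(N/\Q)$. For $x\in X$ put $I_x=\{y:x\notin Z_y\}$. By \eqref{kv} no $I_x$ contains a complex place. As $gI_x=I_{gx}$, no $I_x$ contains any edge. Summing \eqref{kv} over $v$ gives $\sum_y1_{Z_y}=1+s$, so $|I_x|=s$.

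The Galois group acts transitively on the vertices, so the graph is regular, of positive degree. As $n$ is odd, the graph is not bipartite. Let $C$ be a shortest odd cycle, of length $m\leq n$. Every translate of $C$ meets $I_x$ in at most $(m-1)/2$ vertices. Averaging over the Galois group gives
\[
\frac{n-1}{2n}=\frac{|I_x|}{n}\leq\frac{m-1}{2m},
\]
so $m=n$. A chord of $C$ would give a shorter odd cycle, so the graph is equal to $C$. Now $c$ is a reflection of this cycle, and each vertex moved by $c$ is adjacent to its image. This is only possible for $n=3$. But then $r_K=1$, a contradiction.
\end{proof}

\noindent
This completes the proof of Theorem \ref{ThmC}.

\section{Outlook}
\noindent
Two questions are left open by our arguments.
\begin{itemize}
\item Does Theorem \ref{ThmC} hold for totally complex $K$? By lemma \ref{bauer} it does if $[K:\Q]\leq4$. \smallskip
\item Does the last assertion of Theorem \ref{ThmB} hold for $r_K=2$? Step Three would give this under the $p$-adic four exponentials conjecture.
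\end{itemize}

\appendix

\section{On function fields}
\noindent
For a global function field $K$ we define $\DR_K$ by the right-hand side of \eqref{dr}, with $\Oh_K$ the product over all places, as in \cite{CLMS}.

\begin{proposition}\label{ff}
Let $E,E'$ be elliptic curves over $\F_q$ with the same number $h$ of rational points, where $h$ is a prime not dividing $q(q-1)$. Let $K,K'$ be their function fields. Then $\DR_K\cong\DR_{K'}$ as topological monoids, by an isomorphism which matches the inertia groups.
\end{proposition}

\noindent
For example, $y^2=x^3+2$ and $y^2=x^3-x+1$ both have $19$ points over $\F_{13}$. Their $j$-invariants differ, so their function fields are not isomorphic.

\begin{proof}
We have $\gk\cong C^0\times\widehat\Z$, where $C^0$ is the group of idele classes of degree zero. It contains $\Oh_K^\times/\F_q^\times$ with quotient $\mathrm{Pic}^0(E)\cong\Z/h$. Choose an idele $t$ of degree zero which generates the quotient, and write $t^h=fu$ with $f\in K^\times$ and $u\in\Oh_K^\times$. Then $C^0$ is obtained from $\Oh_K^\times/\F_q^\times$ by adjoining $t$ with the single relation $t^h=u$.

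Call a place $v$ marked if $u_v$, or equivalently $f$, is not an $h$-th power in $K_v$. Let $m_d$ be the number of marked places of degree $d$. The group $\OO_v^\times/\OO_v^{\times h}$ has order $h$ if $h\mid q^{\deg v}-1$, and is trivial otherwise. So $m_d=0$ unless $h\mid q^d-1$.

The field $K(f^{1/h})$ defines a geometrically connected \'etale cover of $E$. This curve is isogenous to $E$, so it has as many points as $E$ over every $\F_{q^d}$. Let $h\mid q^d-1$. A point of $E(\F_{q^d})$ has either $h$ or no preimages over $\F_{q^d}$. If it lies over a place of degree $e$, it has none exactly when that place is marked and $h\nmid d/e$. Hence
\[
\sum_{e\mid d,\ h\nmid d/e}e\,m_e=\Big(1-\frac1h\Big)|E(\F_{q^d})| .
\]
The numbers $|E(\F_{q^d})|$ depend only on $q$, $h$ and $d$. By induction so do the $m_d$.

Use primes for the corresponding objects of $K'$. We can now choose a bijection $v\mapsto v'$ of places which preserves degrees and marks, together with $\F_q$-algebra isomorphisms $\OO_v\cong\F_{q^d}[[z]]\cong\OO_{v'}$. At a marked place we compose with an automorphism of the multiplicative monoid $\F_{q^d}[[z]]$ which raises the $h$-primary part of $\F_{q^d}^\times$ to a power prime to $h$, and which fixes its complement, the principal units and $z$. It fixes $\F_q^\times$, and we choose the power so that $u_v$ is sent to $u'_{v'}$ modulo $h$-th powers.

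The product of these maps is an isomorphism of topological monoids $\Psi:\Oh_K\to\Oh_{K'}$. After multiplying $t'$ by an element of $\Oh_{K'}^\times$ we have $\Psi(u)=u'$. So $\Psi$ and $t\mapsto t'$ define an isomorphism $\psi:\gk\to G_{K'}^{ab}$, equal to the identity on $\widehat\Z$, with $\psi([s])=[\Psi(s)]$ for $s\in\Oh_K^\times$. The map $[\rho,g]\mapsto[\Psi(\rho),\psi(g)]$ is the required isomorphism.
\end{proof}

\section{Two elementary lemmas}
\noindent
Both lemmas are known, and we include proofs for convenience. The second is a case of Bauer's theorem for non-normal fields, see \cite{Sch}.

\begin{lemma}\label{linalg}
Let $D,D':V\to V'$ be linear maps such that $D(f)$ and $D'(f)$ are linearly dependent for every $f\in V$. If $D$ has rank at least two, then $D'$ is a scalar multiple of $D$.
\end{lemma}
\begin{proof}
For $f\notin\ker D$ write $D'(f)=t(f)D(f)$. If $D(f)$ and $D(f')$ are independent, then $t(f)=t(f+f')=t(f')$. If they are dependent and non-zero, compare both with a third vector whose image is independent of them. So $t$ is constant on the complement of $\ker D$, and this complement spans $V$.
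\end{proof}

\begin{lemma}\label{bauer}
Let $[K:\Q]\leq4$. Suppose that $K$ embeds into $\Q_p$ for every $p$ such that $L$ embeds into $\Q_p$. Then $K$ embeds into $L$.
\end{lemma}
\begin{proof}
By Chebotarev's theorem every element of $H=\Gal(N/L)$ has a fixed point in $\Hom(K,N)$. Suppose that $H$ has no common fixed point. Then it is either transitive on at least two points, or it has two orbits of size two. In the first case the average number of fixed points is one, while the identity has more, so some element has none. In the second case $H$ is the union of two subgroups of index two. Both are impossible.
\end{proof}

\end{document}
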